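\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Mod}{\mathrm{Mod}}
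\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Zariski Density of Torelli Groups]{Zariski Density of Torelli Groups in Non-Semisimple TQFTs of Every Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unrolled quantum group of a simple Lie algebra $\fg$ at an odd root of unity yields a non-semisimple TQFT, and hence projective representations of Torelli groups indexed by cohomology classes with coefficients in a maximal torus. We prove that these representations have Zariski dense image in the projective linear group once the genus exceeds an explicit bound depending only on $\fg$. The result covers every Lie type, roots of unity of composite order, and every class whose image lies outside finitely many proper subgroups of the torus. In particular, every term of the Johnson filtration acts irreducibly.
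\end{abstract}

\maketitle

\section{Introduction}

A three-dimensional TQFT turns diffeomorphisms of a surface into linear operators, and the size of the group they generate is a basic measure of its strength. One first asks whether this group acts irreducibly, and then whether it satisfies any algebraic constraint at all. In the non-semisimple theories built from \textit{unrolled quantum groups}, surfaces carry a cohomology class, and the group that acts for all such classes is the \textit{Torelli group}.

In this paper, we answer both questions in large genus for all simple Lie algebras. Let $\fg$ be a complex simple Lie algebra of rank $\ell$, with Cartan subalgebra $\fh$ and root lattice $\Lambda$, and let $h$ be the sum of the heights of its positive roots. Let $r \geq 3$ be odd, and prime to $3$ in type $G_2$. The TQFT of De Renzi, Geer, and Patureau-Mirand \cite{De17,DGP18} at $q=e^{2\pi i/r}$ assigns a state space $\bV(\omega)$ to a closed connected surface $\Sigma$ with an admissible class $\omega \in H^1(\Sigma;G)$, where $G$ is the algebraic torus $\fh^*/\Lambda$. The following is our main result; Theorem~\ref{T:main} is a more precise version.

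\begin{theorem}\label{T:intro}
Suppose that $\Sigma$ has genus $g>2(\ell+3)h$. There are finitely many proper algebraic subgroups of $G$ such that, if the image of $\omega : H_1(\Sigma) \to G$ is contained in none of them, then the Torelli group has Zariski dense image in $\PGL(\bV(\omega))$.
\end{theorem}

The hypothesis holds for every class with Zariski dense image. It also holds for every class whose image is the $p$-torsion of $G$, if the prime $p$ is large enough. Since $\PGL$ is perfect, density passes to the derived series, and we obtain the following consequence.

\begin{corollary}
For $\Sigma$ and $\omega$ as in Theorem~\ref{T:intro}, every term of the Johnson filtration has Zariski dense image in $\PGL(\bV(\omega))$, and in particular acts irreducibly.
\end{corollary}

\subsection{State of the art}

For semisimple TQFTs, these questions have a long history. Roberts \cite{Ro99} proved irreducibility for $\mathrm{SU}(2)$ at prime levels, while Andersen and Fjelstad \cite{AF08} showed that it often fails otherwise. Density was proved by Freedman, Larsen, and Wang \cite{FLW01} for Jones representations, and by Larsen and Wang \cite{LW04} for closed surfaces in the $\mathrm{SO}(3)$ theory at prime levels. Detcherry, Godfard, and Santharoubane \cite{DGS26} recently extended the latter result to arbitrary colored punctures.

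Much less is known for the non-semisimple theories that extend the invariants of \cite{CGP12}. The closest earlier result is due to Blanchet, Costantino, Geer, and Patureau-Mirand \cite[Theorem~1.2]{BCGP14}. They introduced the Torelli representations for $\fsl_2$ at even roots of unity, and showed that bounding pair maps have infinite order when $\omega$ is irrational. Invariant Hermitian forms were constructed in \cite{GLPS21}. For the trivial class and $\fsl_2$, Dehn twists have infinite order \cite{DGGPR20}, and integral structures were found in \cite{DM24}. We are not aware of a published irreducibility or density theorem for the representations of Theorem~\ref{T:intro}.

\subsection{Main results}

The main difficulty is that the Torelli group contains few elements whose action can be diagonalized. In higher rank, moreover, pairs of pants carry large multiplicity spaces. We deal with this in two steps.

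First, we let $\omega$ vary. A non-separating Dehn twist then acts semilinearly over a field of rational functions. Its eigenvectors show that the Lie algebra of the Zariski closure is normalized by explicit \textit{linear} operators, which we call charges and Gaussians (Proposition~\ref{P:normalizer}). Separating matrix entries by eigenvalues of twists is in the spirit of \cite{Ro99}. A similar normality principle for generic twists by characters appears, in a different setting, in \cite{LS20}.

Second, we send the holonomy around one handle to infinity, using the limit of the fusion matrix found by Etingof and Varchenko \cite{EV98}. This reduces the problem to a generation theorem on tensor products of modules, which involves only R-matrices and diagonal operators (Theorem~\ref{T:generation}). Its proof uses a bounded number of tensor factors as working space, a device borrowed from quantum circuits with conserved charges, see for instance \cite{Ma20}. This is where the bound on the genus comes from. We make no claim in smaller genus, and we do not determine the exceptional subgroups of $G$.

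\subsection{Structure of the paper}

In Section~\ref{S:TQFT}, we recall the TQFT. In Section~\ref{S:family}, we study its dependence on $\omega$ and construct the normalizing operators. Section~\ref{S:tensor} is purely algebraic, and contains the generation theorem. In Section~\ref{S:density}, we prove Theorem~\ref{T:main}.

\section{Unrolled quantum groups and their TQFTs}\label{S:TQFT}

In this section, we fix notation and collect the known results we need. Let $\alpha_1,\ldots,\alpha_\ell$ be the simple roots and $N$ the number of positive roots. Write the Weyl vector as $\rho=\sum_i\rho_i\alpha_i$, so that $h=2\sum_i\rho_i\geq N\geq\ell$. Short roots satisfy $(\alpha,\alpha)=2$, and $\Lambda^*$ is the lattice dual to $\Lambda$. We set $q^t=e^{2\pi i t/r}$. By our assumption on $r$, the number $q^{(\alpha,\beta)}$ is a non-trivial root of unity of odd order whenever $\alpha$ and $\beta$ are non-orthogonal roots.

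\subsection{Generic modules}

Let $U$ be the De Concini--Kac quantum group \cite{DK90}, with
\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes 1+K_i^{-1}\otimes F_i.
\]
Each reduced word for the longest element of the Weyl group defines root vectors $E_\beta,F_\beta$ through Lusztig's automorphisms $T_w$. Let $\cC$ be the category of finite-dimensional $\fh^*$-graded $U$-modules on which $E_\beta^r=F_\beta^r=0$ and $K_i$ acts by $q^{(\mu,\alpha_i)}$ in weight $\mu$. It is graded by $G$, and it is relative modular \cite{DGP18}. Its periodicity group is
\[
Z=\{k\in\Lambda\mid (k,\Lambda)\subset r\Z\},
\]
and $\sigma(k)$ denotes the one-dimensional module of weight $k\in Z$. We call $\lambda\in\fh^*$ \textit{generic} if $2(\lambda,\beta)\notin\Z$ for all roots $\beta$. We use the following standard facts, see \cite[Chapters~6--8]{Ja96} and \cite{DK90,DGP18}.
\begin{enumerate}
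\item[(Q1)] The root vectors $E_\beta$ attached to a reduced word for $w$ generate a subalgebra $U^+[w]$ that depends only on $w$. If $ws_j$ is longer than $w$, then $(T_wE_j,T_wF_j)$ is a pair $(E_\beta,F_\beta)$ for some reduced word. If $ws_j$ is shorter, then $T_wF_j$ is a monomial in the $K_i^{\pm1}$ times an element of non-zero weight of $U^+[w]$. The same holds with $E$ and $F$ exchanged.
\item[(Q2)] The R-matrix is $\cR=q^{(\cdot,\cdot)}\Theta$, where the first factor pairs weights. For every reduced word, $\Theta$ is an ordered product over the positive roots of polynomials $1+t_\beta E_\beta\otimes F_\beta+\cdots$ in $E_\beta\otimes F_\beta$, with $t_\beta\neq0$.
\item[(Q3)] In generic degrees, $\cC$ is semisimple. Its simple objects there are the modules $V_\lambda$ of highest weight $\lambda+(r-1)\rho$. They are free over the negative part $\fu^-$ of the small quantum group, on a highest weight vector $e_\lambda$. We have $V_\lambda^*\cong V_{-\lambda}$ and $V_\lambda\otimes\sigma(k)\cong V_{\lambda+k}$, and the twist of $V_\lambda$ is a constant times $q^{(\lambda,\lambda)}$.
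\item[(Q4)] For homogeneous $F\in\fu^-$, we have $E_iFe_\lambda=(q^{(\lambda,\alpha_i)}\partial_iF-q^{-(\lambda,\alpha_i)}\partial_i'F)e_\lambda$. Here $\partial_i,\partial_i'$ are rescaled skew derivations, independent of $\lambda$, and the $\partial_i$ have no common kernel in non-zero weight.
\end{enumerate}
The weights of $V_\lambda$ are the $\lambda+\gamma$ with $\gamma$ in
\[
P=\Big\{\sum_{\beta>0}n_\beta\beta \Bigm| n_\beta\in\Z,\ |n_\beta|\leq\tfrac{r-1}{2}\Big\}.
\]
We call $\gamma$ the \textit{charge}. The set $P=-P$ is invariant under the Weyl group. We write $\|\cdot\|$ for the norm whose unit ball is the convex hull of $P$.

Let $\lambda,\lambda'$ be generic and $W\in\cC$. The \textit{expectation value} of $\varphi:V_{\lambda'}\to V_\lambda\otimes W$ is the coefficient $y\in W$ of $e_\lambda$ in $\varphi(e_{\lambda'})$. It determines $\varphi$, because $V_\lambda$ has no other singular vector. By comparing characters, every $y$ of weight $\lambda'-\lambda$ occurs. We denote the corresponding morphism by $\varphi^y$. It is the unique solution of a linear system, so it depends rationally on the matrices of the generators.

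\subsection{State spaces}

Fix a framed point on $\Sigma$. Let $\Mod$ be the mapping class group relative to this point, and $\cI$ its Torelli subgroup. For $k\in Z$, let $\bV^k(\omega)$ be the space assigned by the universal construction to $(\Sigma,\omega)$ with the point colored by $\sigma(k)$. For $k=0$ the point can be erased, and we recover $\bV(\omega)$. Every $f\in\Mod$ induces an isomorphism $\bV^k(\omega)\to\bV^k(f\omega)$, functorially up to scalars.

We use the following properties, see \cite{De17} and \cite[Sections~1.2 and~1.3]{DGP18}. If $S^3=\cH\cup_\Sigma\cH'$ is a Heegaard splitting, then $\bV^k(\omega)$ is spanned by $\cC$-colored ribbon graphs in $\cH$, and its dual is spanned by graphs in $\cH'$. Skein relations hold, and a knot colored by some $\sigma(j)$ can be removed at the cost of a non-zero scalar. A closed manifold given by surgery on a link with generic meridians evaluates to a non-zero constant times the renormalized invariant $F'$, where surgery components carry Kirby colors.

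We lift $\omega$ to a class $x\in H^1(\Sigma;\fh^*)$. The algebraic torus
\[
\cT=H^1(\Sigma;\fh^*/r\Lambda)
\]
is a finite cover of $H^1(\Sigma;G)$. Its characters $z^\bm$, for $\bm\in H_1(\Sigma)\otimes\Lambda^*$, are given by $z^{a\otimes\eta}(x)=q^{(x(a),\eta)}$. They generate the function field $\Bbbk=\Qb(\cT)$. A statement holds for \textit{general} $x$ if it holds over a non-empty Zariski open subset of $\cT$ defined over $\Qb$. We call $x$ \textit{transcendental} if it lies over all such subsets. For each non-zero $a\in H_1(\Sigma)$, the weight $x(a)$ is generic for general $x$.

Let $a_0,\ldots,a_{g-1}$ be a \textit{cut system}, meaning oriented curves that bound disjoint discs cutting $\cH$ into a ball. For $c\in\Lambda^g$, set $\lambda_i=x(a_i)+c_i$. The \textit{sector} $\bV^k_c\subset\bV^k(\omega)$ is the span of the graphs that meet the $i$th disc in a single edge, of color $V_{\lambda_i}$, for each $i$. Put $n=2g-2$ and $S=\{1,\ldots,n\}$, and let
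\[
V_S=V_{\lambda_1}\otimes V_{\lambda_1}^*\otimes\cdots\otimes V_{\lambda_{g-1}}\otimes V_{\lambda_{g-1}}^*.
\]
Let $V_S[k]$ be the subspace of total charge $k$. For $y\in V_S[k]$, the morphism
\[
\varphi^y:V_{\lambda_0}\otimes\sigma(k)\to V_{\lambda_0}\otimes V_S
\]
colors a graph with one coupon, one edge in each handle, and one edge ending at the marked point.

\begin{lemma}\label{L:sectors}
For general $x$, this construction identifies $V_S[k]$ with $\bV^k_c$. The sector depends only on $c$ modulo $Z^g$, and $\bV^k(\omega)=\bigoplus_{c\in(\Lambda/Z)^g}\bV^k_c$.
\end{lemma}

\begin{proof}
This is the usual cutting argument, compare with \cite[Proposition~7.16]{De17}. By semisimplicity, the edges crossing each disc can be fused into simple ones. Removing $\sigma$-colored knots shifts their colors by arbitrary elements of $Z$, and the rest of the graph lies in a ball, where it reduces to one coupon. It remains to prove linear independence. Pair our graphs with graphs of the same shape in the mirror image of $\cH$. The double of $\cH$ is obtained by surgery on $g$ unknots, each encircling two parallel edges. By relative modularity, the pairing vanishes if the chosen representatives $c$ differ. Otherwise it is a non-zero multiple of the modified trace of the composition of the two coupons, which is a non-degenerate pairing by (Q3).
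\end{proof}

\section{Dependence on the cohomology class}\label{S:family}

In this section, we show that the representations form a rational family, and we use Dehn twists to construct symmetries of their Zariski closure.

\subsection{Frames and rationality}

Fix a cut system, representatives $c$, a braid $\pi$ on $n$ strands, and an integer $1\leq m<n$. The braid gives an isomorphism $\pi:V_S\to W'\otimes W''$, where $W'$ is the product of the first $m$ factors after permutation. Consider the morphisms
\begin{equation}\label{E:frame}
(1\otimes\pi^{-1})\circ(\varphi^{y'}\otimes1)\circ\varphi^{y''},
\end{equation}
where $y'\otimes y''$ runs over the products of PBW and dual PBW vectors of total charge $k$. We draw them with two coupons. The edge between the coupons has a meridian $d\subset\Sigma$, disjoint from the cut system, and its color is $V_{x(d)+j_d}$, where
\begin{equation}\label{E:d}
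[d]=[a_0]+\sum\pm[a_i],\qquad j_d=c_d+\Gamma,\qquad c_d=c_0+\sum\pm c_i.
\end{equation}
Both sums run over the factors of $W'$, with the same signs, and $\Gamma$ is the total charge of $y'$. Since $[d]\neq0$, the vectors \eqref{E:frame} form a basis of $\bV^k(\omega)$ for general $x$. We call this family of bases a \textit{frame}.

\begin{proposition}\label{P:rational}
Fix a frame and $f\in\Mod$. There is an invertible matrix $R_f^k$ over $\Bbbk$ such that, for general $x$, the matrix of $f:\bV^k(\omega)\to\bV^k(f\omega)$ in the bases attached to $x$ and $fx$ is proportional to $R^k_f(x)$.
\end{proposition}

\begin{proof}
Consider a closed diagram whose edges have colors $\sigma(k)$ or $V_{x(a)+j}$, with $0\neq a\in H_1(\Sigma)$ and $j\in\Lambda$, and whose coupons are rational. A crossing contributes a matrix of Laurent polynomials in $z$, times a factor $q^{\pm(x(a),x(a'))}$. Dualities and modified dimensions are rational. So $F'$ evaluates the diagram to an element of $\Bbbk$ times $q^{\psi(x)}$, where the quadratic form $\psi$ does not depend on the shifts $j$ or on the coupons.

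As in Lemma~\ref{L:sectors}, the dual of $\bV^k(f\omega)$ is spanned by colorings of a single graph in $\cH'$ with a rational coupon. Write $f$ as a product of non-separating Dehn twists. Its mapping cylinder is then given by surgery on a link whose meridians have degrees $x(a)$ with $a\neq0$. Each Kirby color is a sum of modules $V_{x(a)+j}$ with rational coefficients. Now pair the spanning set with the frame at $fx$, and with the image under $f$ of the frame at $x$. Both pairing matrices are rational up to a scalar, and the first has full column rank. Solving for the matrix of $f$ proves the claim.
\end{proof}

\subsection{Charges and Gaussians}

Fix a finite set $K\subset Z$ of degrees with non-zero state spaces. Let
\[
\fa\subset\bigoplus_{k\in K}\fsl(\bV^k(\omega))
\]
be the Lie algebra of the Zariski closure of the image of $\cI$ in $\prod_{k\in K}\PGL(\bV^k(\omega))$. Given a frame and $\eta\in\fh^*$, define the \textit{charge} $H_d(\eta)$ and the \textit{Gaussian} $Q_d$ to be the diagonal operators with eigenvalues $(\Gamma,\eta)$ and $q^{(j_d,j_d)}$, respectively.

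\begin{proposition}\label{P:normalizer}
If $x$ is transcendental, then $[H_d(\eta),\fa]\subset\fa$ and $Q_d\fa Q_d^{-1}=\fa$ for every frame and every $\eta$.
\end{proposition}

\begin{proof}
Evaluation at $x$ embeds $\Bbbk$ into $\C$. Zariski closure commutes with field extension, so $\fa=\fa_\Bbbk\otimes_\Bbbk\C$, where $\fa_\Bbbk$ is defined in the same way from the matrices $R_f=(R_f^k)_{k \in K}$ with $f\in\cI$.

Let $a$ be one of $a_0,\ldots,a_{g-1},d$. Write $x(a)+j_a(s)$ for the color of the corresponding edge in the basis vector $s$. The Dehn twist $t_a$ extends over $\cH$ and adds a full twist to this edge. By (Q3), its matrix is proportional to
\[
D_a=\mathrm{diag}\big(z^{2\epsilon a\otimes j_a(s)}q^{\epsilon(j_a(s),j_a(s))}\big).
\]
Moreover $z^\bm\circ t_a=z^{\bm+\epsilon'a\otimes\langle a,\bm\rangle}$, where $\langle a,\bm\rangle\in\Lambda^*$ is given by the intersection form. The signs $\epsilon,\epsilon'$ depend only on conventions.

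For a matrix $Y$ over $\Bbbk$, set $\tau_a(Y)=D_a^{-1}(Y\circ t_a)D_a$. Functoriality gives $\tau_a(R_{t_aft_a^{-1}})=R_f$ projectively for $f\in\cI$. As $\cI$ is normal, the semilinear automorphism $\tau_a$ preserves $\fa_\Bbbk$. For the matrix unit $M_{st}$, we have
\begin{gather*}
\tau_a(z^\bm M_{st})=z^{a\otimes\eta_a}\,q^{\epsilon(j_a(t),j_a(t))-\epsilon(j_a(s),j_a(s))}\,z^\bm M_{st},\\
\eta_a=\epsilon'\langle a,\bm\rangle-2\epsilon(j_a(s)-j_a(t)).
\end{gather*}
Let $\Bbbk_0\subset\Bbbk$ be the subfield generated over $\Qb$ by the $z^{a_i\otimes\eta}$ with $\eta\in\Lambda^*$. The maps $\tau_a$ are $\Bbbk_0$-linear, and they are simultaneously diagonalizable on the $\Bbbk_0$-span of the $z^\bm M_{st}$. Clearing denominators, we see that $\fa_\Bbbk$ is spanned by joint eigenvectors.

Each joint eigenvector is a combination of terms $z^\bm M_{st}$ with the same eigenvalues. These terms therefore share all the $\eta_a$, as well as the root of unity appearing for $a=d$. That root of unity determines the eigenvalue of conjugation by $Q_d$. By \eqref{E:d},
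\[
\eta_d-\eta_{a_0}-\sum\pm\eta_{a_i}=-2\epsilon(\Gamma(s)-\Gamma(t)),
\]
which determines the eigenvalue of $[H_d(\eta),\cdot\,]$. So $\fa_\Bbbk$ is spanned by eigenvectors of both operations.
\end{proof}

\section{Tensor products of generic modules}\label{S:tensor}

In this section, $S$ is any finite set, and $V_S=\bigotimes_{v\in S}V_v$ is a product of generic simple modules. Let $\gamma_v$ be the charge of the factor $v$, and let $V_S[\mu]$ be the subspace of total charge $\mu\in\Lambda$. \textit{Homogeneous} always refers to the grading by $(\gamma_v)_{v\in S}$. Superscripts indicate the factors on which an operator acts.

Let $\cD_S$ be the torus generated by the operators $q^{(\gamma_v,\eta)}$, with $\eta\in\fh^*$. Let $\cG_S\subset\GL(V_S)$ be the smallest algebraic group containing $\cD_S$, all $Q_{uv}=q^{(\gamma_u,\gamma_v)}$, and all $\Theta^{uv}$ with $u\neq v$. Set
\[
C=4(\ell+3)h,\qquad C_1=4(\ell+1)h+2N\leq C-6\ell.
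\]

\begin{theorem}\label{T:generation}
If $\|\mu\|\leq|S|-C$, then the image of $\cG_S$ in $\GL(V_S[\mu])$ contains $\SL(V_S[\mu])$.
\end{theorem}

We start by checking that these spaces contain many charges.

\begin{lemma}\label{L:fill}
If $\|\mu\|\leq|S|-h-2t$, then $V_S[\mu]$ contains a non-zero homogeneous vector with arbitrarily prescribed charges in $P$ on any $t$ factors.
\end{lemma}

\begin{proof}
By the triangle inequality, we may assume $t=0$. Write $\mu=\sum_{\beta>0}n_\beta\beta$ with real coefficients $|n_\beta|\leq\|\mu\|\frac{r-1}2$. Round the coefficients of non-simple roots towards zero, and correct those of the simple roots. The latter become integers, and change by at most $h$. So all coefficients are now at most $|S|\frac{r-1}2$ in absolute value, and $\mu$ is a sum of $|S|$ elements of $P$.
\end{proof}

\subsection{Irreducibility}

Let $\cA_S$ be the associative algebra generated by the $\Theta^{uv}$ and by the projections onto homogeneous components. By (Q2), the component of $\Theta^{uv}$ that raises $\gamma_u$ by a root $\beta$ is $t_\beta E_\beta^{u}F_\beta^{v}$, plus a polynomial in such operators for roots of smaller height. Hence, for every reduced word,
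\begin{equation}\label{E:moves}
E_\beta^{u}F_\beta^{v}\in\cA_S\qquad(u\neq v).
\end{equation}

\begin{lemma}\label{L:frozen}
Let $M\subset V_S[\nu]$ be a non-zero $\cA_S$-submodule, and let $X$ be one of the generators $E_i,F_i$. If $X^vM=0$ for all $v\in S$, then $\|\nu\|>|S|-2N$.
\end{lemma}

\begin{proof}
We may assume $|S|\geq2N$ and, by symmetry, $X=E_i$. Consider triples $(w,S',M')$ with the following properties:
\begin{itemize}
\item $S'\subset S$, and the Weyl group element $w$ has length $1+|S\smallsetminus S'|$;
\item $M'\subset V_{S'}$ is a non-zero $\cA_{S'}$-submodule, all of whose total charges lie within distance $|S\smallsetminus S'|$ of $\nu$;
\item elements of non-zero weight of $U^+[w]$, acting on any factor, annihilate $M'$.
\end{itemize}
One such triple is $(s_i,S,M)$. Choose one with $w$ of maximal length. Fix $v\in S'$, and let $J=\{a\in U\mid a^vM'=0\}$.

We claim that $J\cdot T_wF_j\subset J$ for all $j$. If $ws_j$ is shorter than $w$, then $T_wF_j\in J$ by (Q1). Suppose that it is longer, and that $aT_wF_j\notin J$ for some $a\in J$. Contracting $(aT_wF_j)^vM'$ with a suitable linear form on $V_v$ gives a non-zero $\cA_{S'\smallsetminus\{v\}}$-module $M''$. For $u\neq v$, (Q1) and \eqref{E:moves} give
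\[
(T_wE_j)^u(aT_wF_j)^vM'\subset a^vM'=0.
\]
So $(ws_j,S'\smallsetminus\{v\},M'')$ contradicts maximality, which proves the claim.

Choose $p$ such that $ws_p$ is shorter than $w$. By the claim, every word in the $T_wF_j$ that involves the index $p$ belongs to $J$. On the other hand, $V_v$ is simple, so each of its non-zero weight vectors is sent by some word in the $T_wF_j$ to a non-zero vector of charge $-(r-1)w\rho$. Hence every charge $\gamma_v$ occurring in $M'$ has $p$th coordinate $-(r-1)\rho_p$ in the basis $(w\alpha_j)_j$. This is the minimum of that coordinate on $P$, and the conclusion holds for all $v\in S'$. All total charges of $M'$ therefore have norm at least $|S'|$. Since $|S\smallsetminus S'|<N$, we get $\|\nu\|>|S|-2N$.
\end{proof}

\begin{proposition}\label{P:irreducible}
If $\|\mu\|\leq|S|-C_1$, then $V_S[\mu]$ is a simple $\cA_S$-module.
\end{proposition}

\begin{proof}
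For each $i$, reserve $2(\ell+1)\rho_i$ \textit{upper} factors and as many \textit{lower} factors. Together they form a set $A$ of size $2(\ell+1)h$. Put $B=S\smallsetminus A$. Let $y_0\in V_A$ be the product of highest weight vectors in the upper factors and lowest weight vectors in the lower ones. Let $\Pi\in\cA_S$ be the projection onto $y_0\otimes V_B[\mu]$.

\textit{Step 1: every non-zero submodule $M$ satisfies $\Pi M\neq0$.} Take a homogeneous $0\neq\xi\in M$. Suppose that an upper factor $u$ does not have the highest charge, so that $E_i^u\xi\neq0$ for some $i$. The contractions of $E_i^u\xi$ along $V_A$ generate an $\cA_B$-submodule of some $V_B[\nu]$, with
\[
\|\nu\|\leq\|\mu\|+|A|\leq|B|-2N.
\]
By Lemma~\ref{L:frozen}, there are $Y\in\cA_B$ and $v\in B$ with $E_i^uF_i^vY\xi\neq0$. This vector lies in $M$. Its charge at $u$ has increased, and its other charges in $A$ are unchanged. Lower factors are treated symmetrically, and iterating proves the assertion.

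\textit{Step 2: $\Pi\cA_S\Pi=\End(y_0\otimes V_B[\mu])$.} Let $\delta=\sum_i\delta_i\alpha_i\in\Lambda$ have norm at most $2\ell+2$, so that $|\delta_i|\leq2(\ell+1)(r-1)\rho_i$. We define a non-zero vector $y_\delta$ by modifying $y_0$. If $\delta_i<0$, we apply $F_i$ a total of $|\delta_i|$ times to the upper factors reserved for $i$, in a fixed order, passing to the next factor after $r-1$ applications. If $\delta_i>0$, we do the same with $E_i$ and the lower factors. Whenever $y_\delta$ and $y_{\delta\pm\alpha_i}$ are both defined, $E_i$ or $F_i$ on a single factor sends the first to a non-zero multiple of the second.

By \eqref{E:moves}, $\Pi\cA_S\Pi$ therefore contains every word in the $E_i^v,F_i^v$, with $v\in B$, that has total weight zero and partial weights of norm at most $2\ell+2$.

Since each $V_v$ is simple, $\End(V_B[\mu])$ is spanned by homogeneous projections followed by products of one word in each factor. The words that act non-trivially have partial weights of norm at most $2$, and their total weights add up to zero. The Steinitz lemma \cite{GS80} states that vectors of norm at most $1$ and sum zero in an $\ell$-dimensional normed space can be ordered with all partial sums of norm at most $\ell$. Ordering the factors accordingly keeps all partial weights within $2\ell+2$.

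\textit{Step 3.} By Steps 1 and 2, a non-zero submodule $M$ contains the image of $\Pi$. The R-matrix is invariant under applying the antipode to both factors, so the transpose of $\cA_S$ is the analogous algebra for the modules $V_v^*$. The annihilator of $M$ is a submodule for it, and is killed by the transpose of $\Pi$. By Step 1 it is zero.
\end{proof}

\subsection{Proof of the generation theorem}

We pass from associative algebras to Lie algebras by means of a $3\times3$ block structure, as in the theory of root-graded Lie algebras \cite{BM92}.

\begin{proof}[Proof of Theorem~\ref{T:generation}]
Let $\fl$ be the Lie algebra of $\cG_S$. It is normalized by $\cD_S$, hence graded. It contains the operators $(\gamma_u,\eta)$ and their conjugates by $\Theta^{uv}$. Taking components gives $E_i^uF_i^v\in\fl$. The unital algebra generated by $\fl$ contains the homogeneous projections and their conjugates by the unitriangular operators $\Theta^{uv}$, and hence all components of the $\Theta^{uv}$. So $\fl$ acts irreducibly on $V_S[\mu]$, by Proposition~\ref{P:irreducible}.

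If $Y\in\fl$ is homogeneous of degree $(s_v)_{v\in S}$, then conjugation by $Q_{uv}$ shows that
\begin{equation}\label{E:control}
Y\,q^{(\gamma_u,s_v)+(\gamma_v,s_u)}\in\fl.
\end{equation}
By iteration, we may multiply $Y$ by any polynomial in these diagonal operators.

\textit{Step 1: three blocks.} Reserve a set $A$ of $3\ell$ factors, labeled $(a,i)$ with $1\leq a\leq3$ and $1\leq i\leq\ell$. Put $B=S\smallsetminus A$. Number the simple roots so that each $\alpha_i$ with $i>1$ is adjacent to some $\alpha_j$ with $j<i$. Fix $a\neq b$, and set $Y_i=F_i^{(a,i)}E_i^{(b,i)}\in\fl$.

Suppose that $\fl$ contains $Y_1\cdots Y_{i-1}D$, where $D$ is an invertible function of the charges of $(a,1),\ldots,(a,i-1)$. By \eqref{E:control}, we can multiply it by $q^{-(\gamma_{(a,i)},\alpha_j)}$. Since $q^{(\alpha_i,\alpha_j)}\neq1$, the commutator of the result with $Y_i$ has the form $Y_1\cdots Y_iD'$, with $D'$ of the same kind. So $\fl$ contains an element $Y_1\cdots Y_\ell D$ with $D$ invertible and diagonal on $V_A$.

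Let $y_a\in V_A$ be obtained from the product of highest weight vectors by applying $\prod_iF_i^{(a,i)}$. It spans a homogeneous component. Let $p_a$ be the projection onto the joint eigenspace containing $y_a$ of the three operators $q^{(\gamma_{(b,1)},\alpha_1)}$, for $b=1,2,3$. The $p_a$ are pairwise orthogonal. Since $r$ is odd, \eqref{E:control} gives
\[
X_{ab}:=Y_1\cdots Y_\ell D\,p_b\in\fl.
\]
This operator acts only on $V_A$, sends $y_b$ to a non-zero multiple of $y_a$, and belongs to
\[
\fl_{ab}=\{Y\in\fl\mid Y=p_aYp_b\}.
\]
For distinct $a,b,c$, we have $\fl_{ab}\fl_{bc}\subset\fl_{ac}$, because products in the opposite order vanish.

\textit{Step 2: the algebra of coefficients.} Put $\Omega=X_{23}X_{31}X_{12}$, which has $y_2$ as an eigenvector with non-zero eigenvalue. Define
\[
\cB=\{Y\in\End(V_B)\mid X_{12}\Omega^t\otimes Y\in\fl\text{ for some }t\geq0\}.
\]
If $Y,Y'\in\cB$ have exponents $t,t'$, then
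\[
X_{12}\Omega^{t+t'+1}\otimes YY'=(X_{12}\Omega^tX_{23}\otimes Y)(X_{31}X_{12}\Omega^{t'}\otimes Y')\in\fl_{13}\fl_{32}\subset\fl.
\]
Taking $Y'=1$ shows that exponents can be increased. So $\cB$ is a unital algebra, and one exponent works for all its elements. It preserves the total charge, and it is normalized by $\cG_B$, hence graded.

By \eqref{E:control}, $\cB$ contains $\kappa=q^{(\gamma_u,\alpha_i)}$ for all $u\in B$ and all $i$. It therefore contains the components of $(\Theta^{uv})^{-1}\kappa\Theta^{uv}\kappa^{-1}$. The component that raises $\gamma_u$ by a root $\beta$ is
\[
t_\beta(q^{(\beta,\alpha_i)}-1)E_\beta^uF_\beta^v,
\]
plus a polynomial in such operators for lower roots. Choosing $i$ with $(\beta,\alpha_i)\neq0$ and inducting on height, we get $E_\beta^uF_\beta^v\in\cB$ for all $\beta$. Thus $\Theta^{uv}\in\cB$, and graded $\cB$-submodules are $\cA_B$-submodules.

Consider the spaces $V_B[\nu]$ with $\|\nu\|\leq|B|-C_1$. These include all those that contribute to $V_S[\mu]$. The radical of $\cB$ is graded and nilpotent, so it kills them by Proposition~\ref{P:irreducible}. The space of $\cB$-linear maps between two of them is graded, and a non-zero homogeneous map is bijective by the same proposition. Each $\gamma_v$ ranges over all of $P$ on both sides, by Lemma~\ref{L:fill}, so such a map has degree zero. It is then $\cA_B$-linear, hence a scalar on a single space. By the double commutant theorem, $\cB$ surjects onto $\bigoplus_\nu\End(V_B[\nu])$.

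In other words, there is a homogeneous operator $\Xi=p_1\Xi p_2$ on $V_A$, normalized by $\Xi y_2=y_1$, with the following property. On $V_S[\mu]$, the image of $\fl$ contains $\Xi\otimes Y$ for every $Y\in\End(V_B)$ that preserves the total charge.

\textit{Step 3: elements of rank one.} Repeat the construction with a set $A'$ disjoint from $A$, obtaining $\Xi'$ and $y_a'$. Put $B'=S\smallsetminus(A\cup A')$, and choose $\nu$ so that $y_1\otimes y_1'\otimes V_{B'}[\nu]\subset V_S[\mu]$. Since $C\geq12\ell+h+2$, Lemma~\ref{L:fill} gives $\dim V_{B'}[\nu]\geq2$. Let $e_{ab}$ be the homogeneous operator of rank one that sends $y_b$ to $y_a$, and define $e'_{ab}$ similarly. For $Y,Y'\in\End(V_{B'}[\nu])$, the image of $\fl$ contains
\[
[\,\Xi\otimes e'_{31}\otimes Y,\ e_{23}\otimes\Xi'\otimes Y'\,]=e_{13}\otimes e'_{32}\otimes YY',
\]
where we used $e_{23}\Xi=0$. So it contains two nilpotent operators of rank one with the same image and different kernels.

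An irreducible semisimple Lie algebra normalized by a transvection is either $\fsl$ or $\mathfrak{sp}$ \cite[Theorem~1.4]{Ka90}. This applies to the derived algebra of the image of $\fl$, which contains all its nilpotent elements. In $\mathfrak{sp}$, the image of an element of rank one determines its kernel. So the derived algebra is $\fsl(V_S[\mu])$.
\end{proof}

\section{Density of Torelli groups}\label{S:density}

We now return to the surface $\Sigma$ and to the notation of Section~\ref{S:family}. Assume that $g>2(\ell+3)h$, and set
\[
K=\{k\in Z\mid\|k\|\leq2g-2-C\}.
\]
This set contains $0$, so the next statement implies Theorem~\ref{T:intro}.

\begin{theorem}\label{T:main}
There are non-trivial characters $\chi_1,\ldots,\chi_s$ of $G$ with the following property. If $\chi_i\circ\omega$ is non-trivial for every $i$, then $\omega$ is admissible, and the image of $\cI$ is Zariski dense in $\prod_{k\in K}\PGL(\bV^k(\omega))$.
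\end{theorem}

\subsection{Generation on sectors}

In this subsection, $x$ is transcendental. For a cut system, let $\cN$ be the smallest algebraic group containing the operators $\exp H_d(\eta)$ and $Q_d$ of all its frames. It preserves every sector.

\begin{lemma}\label{L:one}
The group $\cN$ surjects onto $\PGL(\bV^k_c)$ for all $k\in K$ and all $c$.
\end{lemma}

\begin{proof}
Identify the sector with $V_S[k]$. Let $J(y'\otimes y'')$ be the expectation value of $(\varphi^{y'}\otimes1)\circ\varphi^{y''}$. Then
\begin{equation}\label{E:operators}
H_d(\eta)=\pi^{-1}J\,(\Gamma,\eta)\,J^{-1}\pi,\qquad Q_d=\pi^{-1}J\,q^{(c_d+\Gamma,c_d+\Gamma)}J^{-1}\pi.
\end{equation}
The charges are not all scalar, by Lemma~\ref{L:fill}. So it suffices to show that the adjoint actions of these operators are jointly irreducible on $\fsl(V_S[k])$. We may restrict to $\eta\in\Lambda$, so that they are matrices over $\Bbbk$. By Burnside's theorem, irreducibility is a Zariski open condition defined over $\Qb$. It is therefore enough to verify it in a limit.

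Keep $\lambda_1,\ldots,\lambda_{g-1}$ fixed, and let $q^{(\lambda_0,\alpha_i)}\to\infty$ for all $i$. We check, following \cite{EV98}, that $J\to1$. Put $\lambda'=x(d)+j_d$. Write the image of the highest weight vector under $\varphi^{y''}$ as $\sum_FFe_{\lambda'}\otimes y_F$, where $F$ runs over the PBW basis of $\fu^-$ and $y_1=y''$. This vector is singular, so
\[
\sum_FE_iFe_{\lambda'}\otimes K_iy_F=-\sum_FFe_{\lambda'}\otimes E_iy_F.
\]
Divide by $q^{(\lambda',\alpha_i)}$. By (Q4) and induction on height, $y_F\to0$ for all $F\neq1$. If $-\beta_F$ denotes the weight of $F$, it follows that
\[
J(y'\otimes y'')=\sum_Fq^{-(\lambda_0+(r-1)\rho,\beta_F)}Fy'\otimes y_F\longrightarrow y'\otimes y''.
\]

Let $\cG'\subset\GL(V_S)$ be the algebraic group generated by all $\pi^{-1}q^{(\Gamma,\eta)}\pi$ and $\pi^{-1}q^{(\Gamma,\Gamma)}\pi$. Here we also allow $m=n$, which only adds scalars on $V_S[k]$. A subspace of $\fsl(V_S[k])$ invariant under the limits of \eqref{E:operators} is invariant under $\cG'$. By Theorem~\ref{T:generation}, it remains to prove that $\cG'\supset\cG_S$.

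Trivial braids give $\cD_S\subset\cG'$. Let $u,v$ be consecutive factors. Their elementary braid gives $(\Theta^{uv})^{-1}\cD_S\Theta^{uv}\subset\cG'$. Since $D\Theta^{uv}D^{-1}\to1$ for a suitable sequence $D\in\cD_S$, we obtain $\Theta^{uv}\in\cG'$. Let $\Gamma_0$ be the total charge of the factors preceding $u$. Then $\cG'$ contains $q^{(\Gamma,\Gamma)}$ for
\[
\Gamma=\Gamma_0,\quad\Gamma_0+\gamma_u,\quad\Gamma_0+\gamma_v,\quad\Gamma_0+\gamma_u+\gamma_v,
\]
the third one coming from the elementary braid. So it contains $Q_{uv}^2$, hence $Q_{uv}$, and hence a scalar multiple of $\cR^{uv}$.

The group defined in the same way after exchanging $u$ and $v$ is the conjugate of $\cG'$ by $\cR^{uv}$, so it equals $\cG'$. Thus $\cG'$ does not depend on the order of the factors. It therefore contains $\Theta^{uv}$ and $Q_{uv}$ for all $u\neq v$, and, by placing $v$ first, also $Q_{vv}$.
\end{proof}

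\begin{lemma}\label{L:all}
The Lie algebra of $\cN$ contains $\bigoplus_{k\in K}\bigoplus_c\fsl(\bV^k_c)$.
\end{lemma}

\begin{proof}
It suffices to show that $\cN$ surjects onto the product of the simple groups $\PGL(\bV^k_c)$. Otherwise, by Lemma~\ref{L:one} and Goursat's lemma, some sector $\bV^k_c$ is projectively equivalent to a different sector $\bV^{k'}_{c'}$, or to its dual. Set $\epsilon=1$ in the first case and $\epsilon=-1$ in the second. The equivalence sends $H_d(\eta)$ to $\epsilon H_d(\eta)$ plus a scalar, and $Q_d$ to a multiple of $Q_d^\epsilon$.

For $m=1$, the charge $\Gamma$ ranges over $P=-P$ on both sectors, by Lemma~\ref{L:fill}. So the additive scalar vanishes, and
\[
q^{(c_d+\gamma,c_d+\gamma)-\epsilon(c'_d+\epsilon\gamma,c'_d+\epsilon\gamma)}
\]
is independent of $\gamma\in P$. If $\epsilon=-1$, the values $\gamma=0,\pm\alpha_1$ give $q^{4(\alpha_1,\alpha_1)}=1$, which is false. So $\epsilon=1$, and the values $\gamma=0,\alpha_i$ give $c_d-c'_d\in Z$. As $\pi$ varies, $c_d$ takes all the values $c_0\pm c_i$ with $i\geq1$. Since $\Lambda/Z$ has odd order, $c\equiv c'$.

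For the trivial braid, the charges for $m=1,\ldots,n-1$ are simultaneously diagonal in the basis obtained by composing one intertwiner $\varphi^y$ for each factor. The first charge and all successive differences range over $P$, so all the additive scalars vanish. The last charge ranges over $k+P$ on one sector and over $k'+P$ on the other. Hence $k=k'$, a contradiction.
\end{proof}

\begin{proposition}\label{P:generic}
For transcendental $x$, the image of $\cI$ is Zariski dense in $\prod_{k\in K}\PGL(\bV^k(\omega))$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:normalizer} and Lemma~\ref{L:all}, the normalizer of $\fa$ contains $\fsl$ of every sector of every cut system of $\cH$, acting by zero on the other sectors. Recall that, if two coordinate subspaces of dimension at least $2$ share a basis vector, then their Lie algebras $\fsl$ generate that of their sum.

Take the frame with $\pi=1$ and $m=1$. The curves $d,a_1,\ldots,a_{g-1}$ form another cut system. A frame vector in $\bV^k_c$ belongs to its sector with colors $(c_0+c_1+\Gamma,c_1,\ldots,c_{g-1})$. So the sectors of both systems are coordinate subspaces for this frame. Since $\Gamma$ takes the values $0,\alpha_1,\ldots,\alpha_\ell$, the normalizer contains $\fsl(\bigoplus_{c_0}\bV^k_c)$ for all fixed $k,c_1,\ldots,c_{g-1}$. Any $a_i$ can play the role of $a_0$, so it contains $\bigoplus_k\fsl(\bV^k(\omega))$. Thus $\fa$ is an ideal.

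Now take $\pi=1$ and $m=2$. Then $d$ is homologous to $a_0$, so $t_dt_{a_0}^{-1}\in\cI$. This element is diagonal in the frame, with eigenvalues proportional to $q^{\pm(2\lambda_0+\Gamma,\Gamma)}$. By Lemma~\ref{L:fill}, $\Gamma$ takes the values $0$ and $\alpha_1$ in every sector. So, in every degree $k\in K$, two eigenvalues have ratio
\begin{equation}\label{E:ratio}
z^{2a_0\otimes\alpha_1}(x)\cdot(\text{an $r$th root of unity}).
\end{equation}
This ratio has infinite order. The ideal $\fa$ therefore has non-zero projection to each simple factor, and so it is the whole sum.
\end{proof}

\subsection{Specialization}

To pass to other classes, we use the action of $\Mod$ on $H^1(\Sigma;G)$.

\begin{lemma}\label{L:invariant}
Let $Y\subsetneq H^1(\Sigma;G)$ be Zariski closed and $\Mod$-invariant. For each irreducible component $Y'$, there is a non-trivial character $\chi$ of $G$ such that $\chi\circ\omega=1$ for all $\omega\in Y'$.
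\end{lemma}

\begin{proof}
Suppose that no such character exists. The stabilizer of $Y'$ has finite index in $\Mod$, so the orbit under it of a non-zero $a\in H_1(\Sigma)$ generates a subgroup of finite index. If $\chi(\omega(a))=1$ on $Y'$, then some power of $\chi$ is trivial on every $\omega\in Y'$, which forces $\chi=1$. There are only countably many pairs $(a,\chi)$. So, for a Zariski dense set of $\omega\in Y'$, every $\omega(a)$ with $a\neq0$ generates a dense subgroup of $G$.

For a non-separating curve $a$, some power of $t_a$ preserves $Y'$. The orbit of such an $\omega$ under this power has closure $\omega+\langle a,\cdot\,\rangle G$. Hence $Y'$ is invariant under translation by all the subtori $\langle a,\cdot\,\rangle G$. These generate $H^1(\Sigma;G)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:generic}, there are finitely many elements of $\cI$ whose adjoint actions span $\bigoplus_{k\in K}\End(\fsl(\bV^k(\omega)))$ at a transcendental $x$. By Proposition~\ref{P:rational}, they span it for general $x$. For such $x$, the invariant subspace $\fa$ is a sum of simple factors.

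Suppose that the factor of degree $k$ is missing. Then the image of $\cI$ in $\PGL(\bV^k(\omega))$ is finite. By Jordan's theorem, its preimage in $\SL(\bV^k(\omega))$ has an abelian normal subgroup whose index is bounded in terms of the dimension. The linear span of this subgroup is commutative and invariant under conjugation, so it consists of scalars by irreducibility of the adjoint action. Hence the ratio \eqref{E:ratio} has bounded order, which fails for general $x$. Density therefore holds for general $x$.

The covering $\cT\to H^1(\Sigma;G)$ is open, so admissibility and density hold on a non-empty Zariski open set of classes $\omega$. Since $\cI$ is normal, they also hold on all $\Mod$-translates of this set. Applying Lemma~\ref{L:invariant} to the complement of their union gives the characters $\chi_1,\ldots,\chi_s$.
\end{proof}

\end{document}
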